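\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Zb{\mathbb{Z}}
\newcommand\Cb{\mathbb{C}}
\newcommand\Rb{\mathbb{R}}
\newcommand\Fb{\mathbb{F}}
\newcommand\Ub{\mathbb{U}}
\newcommand\CB{\mathcal{B}}
\newcommand\CC{\mathcal{C}}
\newcommand\FZ{\mathfrak{Z}}
\newcommand\B{\mathrm{B}}
\newcommand\vect{\mathrm{Vec}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\rev{\mathrm{rev}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\Gr}{Gr}
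\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{The modular invariants of finite gauge theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that for every finite group $G$ and every 3-cocycle $\omega$, the $\SL_2(\Zb)$-invariant vectors of the Drinfeld center $\FZ_1(\vect_G^\omega)$ are spanned by the classes of Lagrangian algebras. Hence every modular invariant of a group-theoretical modular category is a rational combination of physical ones. This extends the theorem of Nebe--Rains--Sloane and Skoruppa on Weil representations from pointed categories to all twisted Drinfeld doubles. More generally, for a twisted gauge theory of any finite higher group, the $\SL_n(\Zb)$-invariant states on the $n$-torus are spanned by boundary states of finite abelian groups. For ordinary groups, subgroups of $G$ suffice for all twists precisely when $n \leq 3$. We also show that the spanning property fails in every genus $g \geq 2$, and that the modular average of the vacuum need not be a nonnegative combination of Lagrangian algebras.
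\end{abstract}

\tableofcontents

\section{Introduction}

Modular invariance is the basic numerical test for the gapped boundaries of a modular category $\CB$, which are described by Lagrangian algebras. Suppose that $\CB$ is pseudo-unitary and has a Lagrangian algebra. Then $\SL_2(\Zb)$ acts linearly on the complexified Grothendieck group $\Gr(\CB)_\Cb$. The following facts are standard \cite{KR09,DMNO13}:
\begin{enumerate}
\item The class of every Lagrangian algebra is an $\SL_2(\Zb)$-invariant vector.
\item For $\CB = \CC \boxtimes \CC^\rev$, the invariant vectors form the \emph{commutant} of $\CC$, that is, the space of matrices commuting with $S$ and $T$.
\item The Lagrangian algebras in $\CC \boxtimes \CC^\rev$ are the full centers of the indecomposable module categories over $\CC$. Their classes are called the \emph{physical} modular invariants of $\CC$.
\end{enumerate}

The \emph{spanning problem} asks for the linear converse of the first fact: for which $\CB$ do the Lagrangian algebras span the space of invariant vectors? The answer is positive for pointed categories. There $\Gr(\CB)_\Cb$ is a Weil representation, and its invariants are spanned by the characteristic functions of self-dual isotropic subgroups. This theorem is due to Nebe, Rains and Sloane \cite{NRS06} and to Skoruppa \cite{Sko08}; see also \cite{Bie23,MS22}. The answer is negative in general. For example, the commutant of $\mathfrak{su}(2)$ at level $22$ has dimension $4$, while there are only two physical invariants \cite{CIZ87}.

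The natural nonabelian generalizations of the pointed examples are the centers $\FZ_1(\vect_G^\omega)$, which govern Dijkgraaf--Witten theories. Their modular invariants were studied by Coste, Gannon and Ruelle \cite{CGR00}, and they are very numerous even for small groups. Their Lagrangian algebras were classified, and the classes computed, by Ostrik \cite{Ost03}, Davydov \cite{Dav10} and Davydov--Simmons \cite{DS17}. To our knowledge, the spanning problem for this family has remained open beyond the pointed case and computations for individual groups. We solve it for all $G$ and $\omega$ in Theorem \ref{thm_Lagrangian_span}. The algebras attached to abelian subgroups with at most two generators already suffice.

The same question makes sense in every dimension, and for gauge theories of finite 2-groups or arbitrary finite homotopy types \cite{Yet93,Qui95,FHLT10}. We prove in Theorem \ref{thm_general} that on a torus $T^n$ the answer is always positive, provided that the boundary gauge group is not required to embed into the bulk one. Boundary conditions of this kind appear in the work of Wang, Wen and Witten \cite{WWW18}. The reduction to abelian groups is modeled on Artin's induction theorem and on its analogue for commuting tuples, due to Hopkins, Kuhn and Ravenel \cite{HKR00}. Passing from arbitrary abelian groups to subgroups of $G$ depends on whether torus bundles generate the homology group $H_{n+1}(A)$ of a finite abelian group $A$ with $n$ generators. This holds for all such $A$ exactly when $n \leq 3$, which gives the sharp threshold in Theorem \ref{thm_subgroups}.

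The spanning problem also arises in three-dimensional gravity, where one asks whether a sum over handlebodies is an average over boundary theories. Unphysical invariants and negative weights are known to occur for affine Lie algebras \cite{MMS21}. Dymarsky and Shapere \cite{DS24} proposed that an honest average is recovered in the limit of large genus. For Dijkgraaf--Witten theories, our result says that unphysical invariants are never needed in genus one. We also show that negative weights can be unavoidable (Proposition \ref{prop_negative}), and that in each genus $g \geq 2$ there is a finite group for which the spanning property fails (Theorem \ref{thm_higher_genus}).

\medskip
The paper is organized in the following way. Section \ref{sec_prelim} introduces state spaces and boundary states and recalls their relation to Lagrangian algebras. Section \ref{sec_induction} proves the induction theorem for all finite gauge theories. In Section \ref{sec_groups} we specialize to finite groups and solve the spanning problem. Section \ref{sec_limits} treats positivity and higher genus.

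\medskip
\noindent \textbf{Conventions and Notations}: We work over $\Cb$, and $\Ub \subset \Cb^\times$ is the discrete group of all roots of unity. Homology has integer coefficients unless stated otherwise. Since $\Ub$ is divisible, $H^k(X;\Ub) = \Hom(H_k(X),\Ub)$. We write $T^n = \Rb^n/\Zb^n$ for $n \geq 1$, and identify a homomorphism of discrete groups with the induced map of classifying spaces. A space is \emph{$\pi$-finite} if it has finitely many components and each has finitely many nonzero homotopy groups, all of them finite. Group-theoretical fusion categories carry the spherical structure with positive dimensions.

\section{Preliminaries} \label{sec_prelim}

\subsection{State spaces}

We use a homological presentation of the state spaces of \cite{FQ93,Qui95,FHLT10}, in which induction is simply composition of maps.

\begin{defn}
A \emph{finite gauge theory} of dimension $n+1$ is a $\pi$-finite space $X$ together with a map $\omega \colon X \to K(\Ub,n+1)$.
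\end{defn}

Only the cohomology class of $\omega$ matters, up to isomorphism of all the constructions below. Dijkgraaf--Witten theory is the case $X = \B G$ for a finite group $G$.

Let $\Sigma$ be a closed connected oriented $n$-manifold. A \emph{field} on $\Sigma$ is a pair $(\phi,\beta)$, where $\phi \colon \Sigma \to X$ is a map and $\beta$ is a null-homotopy of $\omega \phi$. Equivalently, it is a map from $\Sigma$ to the homotopy fiber of $\omega$. Every $\phi$ admits some $\beta$ because $H^{n+1}(\Sigma;\Ub) = 0$. For fixed $\phi$, the homotopy classes of such $\beta$ form a torsor over $H^n(\Sigma;\Ub) = \Ub$.

\begin{defn}
The \emph{state space} $Z_{X,\omega}(\Sigma)$ is the vector space generated by the homotopy classes $[\phi,\beta]$ of fields, subject to the relations
\[
[\phi,z \cdot \beta] = z [\phi,\beta] , \quad z \in \Ub .
\]
\end{defn}

This is a direct sum of spaces of dimension at most one, indexed by the finite set $\pi_0 \map(\Sigma,X)$. The orientation-preserving mapping class group of $\Sigma$ acts on the right by $[\phi,\beta] \gamma \coloneqq [\phi \gamma,\beta \gamma]$. If $\omega$ is constant, we take $\beta$ constant and omit both from the notation. Thus $Z_X(\Sigma)$ has the basis $\pi_0 \map(\Sigma,X)$.

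\subsection{Boundary states}

\begin{defn}
A \emph{boundary condition} for $(X,\omega)$ is a triple $(Y,f,\psi)$, where $Y$ is a $\pi$-finite space, $f \colon Y \to X$ is a map and $\psi$ is a null-homotopy of $\omega f$. Its \emph{boundary state} on $\Sigma$ is
\[
b(Y,f,\psi) \coloneqq \sum_{\alpha \in \pi_0 \map(\Sigma,Y)} \Bigl( \prod_{i \geq 1} \lvert \pi_i(\map(\Sigma,Y),\alpha) \rvert^{(-1)^i} \Bigr) [f \alpha,\psi \alpha] \in Z_{X,\omega}(\Sigma) .
\]
\end{defn}

A mapping class permutes the terms of this sum and preserves their weights. Hence boundary states are invariant. If $Y = \B H$ for a finite group $H$, the definition becomes
\begin{equation} \label{eq_boundary_group}
b(\B H,f,\psi) = \frac{1}{\lvert H \rvert} \sum_{\alpha \in \Hom(\pi_1(\Sigma),H)} [f \alpha,\psi \alpha] .
\end{equation}
When $X = \B G$ and $f$ is the inclusion of a subgroup, we abbreviate this to $b(H,\psi)$ and call it a \emph{subgroup state}.

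A boundary condition also defines an equivariant linear map
\[
\Ind_{f,\psi} \colon Z_Y(\Sigma) \to Z_{X,\omega}(\Sigma) , \quad [\alpha] \mapsto [f \alpha,\psi \alpha] .
\]

\begin{lem} \label{lem_induction}
The map $\Ind_{f,\psi}$ sends the boundary state of $(Y',f',\psi')$ to the boundary state of a boundary condition $(Y',ff',\psi'')$.
\end{lem}

\begin{proof}
The twist on $Y$ is constant, so $\psi'$ is a map $Y' \to K(\Ub,n)$, and $[f' \alpha,\psi' \alpha] = \langle \psi',\alpha_*[\Sigma] \rangle [f' \alpha]$. Let $\psi''$ be the concatenation of $\psi f'$ and $\psi'$. Then the two sums agree term by term.
\end{proof}

\subsection{Lagrangian algebras in twisted Drinfeld centers}

Let $G$ be a finite group and $\omega \in Z^3(G;\Ub)$. The following theorem collects the facts about $\FZ_1(\vect_G^\omega)$ that we need. Some references replace $\omega$ by $\omega^{-1}$, which makes no difference here because our statements concern all $\omega$.

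\begin{thm}[\cite{DPR90,FQ93,Wil08,Ost03,Dav10,DS17}] \label{thm_dictionary}
Taking characters gives an $\SL_2(\Zb)$-equivariant isomorphism
\[
\Gr(\FZ_1(\vect_G^\omega))_\Cb \simeq Z_{\B G,\omega}(T^2) .
\]
The Lagrangian algebras in $\FZ_1(\vect_G^\omega)$ are the algebras $L(H,\psi)$, where $H \subseteq G$ is a subgroup and $\psi$ is a trivialization of $\omega \vert_H$. The isomorphism sends the class of $L(H,\psi)$ to $b(H,\psi)$.
\end{thm}

In these references, a state is a function on commuting pairs which is invariant under conjugation, up to a phase determined by $\omega$. The generator $[\phi,\beta]$ corresponds to the sum of the $G$-translates of the delta function at $\phi$. In particular, for trivial $\omega$, the tensor unit corresponds to $(x,y) \mapsto \delta_{x,1}$, and $L(H,\psi)$ corresponds to
\begin{equation} \label{eq_character}
\chi_{H,\psi}(x,y) = \frac{1}{\lvert H \rvert} \sum_{\substack{u \in G \\ x^u,y^u \in H}} \frac{\psi(x^u,y^u)}{\psi(y^u,x^u)} , \quad x^u \coloneqq u^{-1} x u .
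\end{equation}

\section{Induction from abelian groups} \label{sec_induction}

Throughout this section $\Sigma = T^n$.

\subsection{Averages and mapping tori}

The finitely generated group $\SL_n(\Zb)$ acts on $Z_{X,\omega}(T^n)$ by monomial matrices whose nonzero entries are roots of unity. So it acts through a finite quotient. Averaging over this quotient gives a projection $\Av$ onto the invariants, which commutes with all induction maps. Thus the invariants are spanned by the vectors $\Av[\phi,\beta]$.

For $\gamma \in \SL_n(\Zb)$, let $M_\gamma$ be the mapping torus of $\gamma \colon T^n \to T^n$. It is a closed oriented aspherical manifold with fundamental group $\Zb^n \rtimes_\gamma \Zb$.

\begin{lem} \label{lem_average}
We have $\Av[\phi,\beta] \neq 0$ if and only if $\langle \omega,F_*[M_\gamma] \rangle = 1$ for every $\gamma \in \SL_n(\Zb)$ and every map $F \colon M_\gamma \to X$ that restricts to $\phi$ on the fiber.
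\end{lem}

\begin{proof}
Such a map $F$ is the same as a homotopy from $\phi \gamma$ to $\phi$. Transport along this homotopy turns $\beta \gamma$ into $z_F \cdot \beta$ for a unique $z_F \in \Ub$. Under the identification $H^n(T^n;\Ub) = H^{n+1}(M_\gamma,T^n;\Ub)$, the element $z_F$ is the relative class defined by $\omega F$ and its null-homotopy $\beta$ on the fiber. Its image in $H^{n+1}(M_\gamma;\Ub)$ is $F^* \omega$. Hence $z_F = \langle \omega,F_*[M_\gamma] \rangle$ for a suitable orientation of $M_\gamma$.

If some $z_F \neq 1$, then $\Av[\phi,\beta] = z_F \Av[\phi,\beta]$, so the average vanishes. Now suppose that all $z_F = 1$. Then $(\phi \gamma,\beta \gamma)$ can be homotopic to $(\phi,z \cdot \beta)$ only for $z = 1$. So there is a well-defined linear functional that sends $[\phi \gamma,z \cdot \beta \gamma]$ to $z$ for all $\gamma$ and $z$, and all other generators to zero. It is invariant, and therefore takes the value $1$ on $\Av[\phi,\beta]$.
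\end{proof}

\subsection{Untwisted abelian theories}

Let $A$ be a finite abelian group. The space $Z_{\B A}(T^n)$ has the basis $\Hom(\Zb^n,A)$. For a surjection $\alpha \colon \Zb^n \to A$, the Smith normal form provides a basis $e_1,\ldots,e_n$ of $\Zb^n$ such that
\begin{equation} \label{eq_Smith}
\ker \alpha = \bigoplus_{i=1}^n \Zb m_i e_i , \quad m_1 \mid m_2 \mid \cdots \mid m_n .
\end{equation}
We write $e_1^*,\ldots,e_n^*$ for the dual basis. The next lemma is a form of the classical description of Nielsen equivalence in abelian groups.

\begin{lem} \label{lem_orbits}
Two surjections $\alpha,\alpha' \colon \Zb^n \to A$ lie in the same $\SL_n(\Zb)$-orbit if and only if $\alpha_*[T^n] = \alpha'_*[T^n]$ in $H_n(A)$.
\end{lem}

\begin{proof}
The condition is necessary because $\SL_n(\Zb)$ preserves $[T^n]$. For the converse, choose a basis as in \eqref{eq_Smith}, put $N \coloneqq m_n$, and regard $\alpha,\alpha'$ as maps defined on $(\Zb/N)^n$. A surjection from a projective $\Zb/N$-module onto $A$ is the direct sum of a projective cover and a zero map. By the uniqueness of projective covers and the Krull--Schmidt theorem, $\alpha' = \alpha \gamma$ for some $\gamma \in \GL_n(\Zb/N)$.

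There are classes $x_i \in H^1(A;\Zb/m_1)$ with $\alpha^* x_i = e_i^* \bmod m_1$. The product $x_1 \cdots x_n$ takes a value $\varepsilon = \pm 1$ on $\alpha_*[T^n]$, and the value $\varepsilon \det \gamma$ on $\alpha'_*[T^n]$. Hence $u \coloneqq \det \gamma \equiv 1 \pmod{m_1}$. The matrix $\delta \coloneqq \mathrm{diag}(u^{-1},1,\ldots,1)$ therefore satisfies $\alpha \delta = \alpha$. So $\alpha' = \alpha \delta \gamma$ with $\delta \gamma \in \SL_n(\Zb/N)$. Finally, $\SL_n(\Zb) \to \SL_n(\Zb/N)$ is surjective.
\end{proof}

\begin{prop} \label{prop_abelian}
Let $\alpha \colon \Zb^n \to A$ be a surjection, $O$ its orbit, and $c \coloneqq \alpha_*[T^n]$. Then
\begin{equation} \label{eq_abelian}
\Av[\alpha] = \frac{1}{\lvert O \rvert \cdot \lvert H_n(A) \rvert} \sum_{\psi \in H^n(A;\Ub)} \psi(c)^{-1} \sum_{D \subseteq A} \mu(D,A) \, \lvert D \rvert \, b(D,\psi \vert_D) ,
\end{equation}
where $\mu$ is the M\"obius function of the lattice of subgroups of $A$.
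\end{prop}

\begin{proof}
By \eqref{eq_boundary_group},
\[
\lvert D \rvert \, b(D,\psi \vert_D) = \sum_{\alpha' \colon \mathrm{im}(\alpha') \subseteq D} \psi(\alpha'_*[T^n]) \, [\alpha'] .
\]
By M\"obius inversion, the inner sum in \eqref{eq_abelian} is the same expression summed over the surjections $\alpha' \colon \Zb^n \to A$. The classes $\psi$ run through all characters of the finite group $H_n(A)$. So the outer sum keeps exactly the terms with $\alpha'_*[T^n] = c$, each with coefficient $\lvert H_n(A) \rvert$. By Lemma \ref{lem_orbits}, these terms form the orbit $O$.
\end{proof}

\subsection{The induction theorem}

Let $B_N \coloneqq \B (\Zb/N)^n$, and let $q_N \colon T^n \to B_N$ be reduction modulo $N$. We use the fact that $\Zb^n$ is a good group in the sense of Serre \cite[Section I.2.6]{Ser97}: for every finite $\Zb^n$-module $M$, the natural map
\begin{equation} \label{eq_good}
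\varinjlim_N H^*(B_N;M) \to H^*(T^n;M)
\end{equation}
is an isomorphism. Here $N$ runs through the sufficiently divisible integers.

\begin{lem} \label{lem_factor}
Every map $\phi$ from $T^n$ to a $\pi$-finite space $W$ factors, up to homotopy, through some $q_N$.
\end{lem}

\begin{proof}
We may assume that $W$ is connected. Let $W_k$ be the stages of its Postnikov tower and $\phi_k \colon T^n \to W_k$ the induced maps. The claim holds for $\phi_1$ since $\pi_1(W)$ is finite.

Suppose that $k \geq 2$ and $\phi_{k-1} \simeq f q_N$. Pull back $W_k \to W_{k-1}$ along $f$. This gives a fibration over $B_N$ with fiber $K(M,k)$, where $M = \pi_k(W)$, and $\phi_k$ gives a section $s$ of its pullback to $T^n$. The obstruction to a section over $B_N$ lies in $H^{k+1}(B_N;M)$ and vanishes on $T^n$. By the injectivity of \eqref{eq_good}, a section $s'$ exists after replacing $N$ by a multiple. The sections $s$ and $q_N^* s'$ differ by an element of $H^k(T^n;M)$. By the surjectivity of \eqref{eq_good}, we can enlarge $N$ again and modify $s'$ so that they are homotopic. Then $\phi_k$ factors through $q_N$. Since the tower is finite, the lemma follows.
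\end{proof}

\begin{thm} \label{thm_general}
Let $(X,\omega)$ be a finite gauge theory of dimension $n+1$. Then $Z_{X,\omega}(T^n)^{\SL_n(\Zb)}$ is spanned by the boundary states $b(\B A,f,\psi)$, where $A$ is a finite abelian group with at most $n$ generators.
\end{thm}

\begin{proof}
Boundary states are invariant, so it suffices to express each $\Av[\phi,\beta]$ in terms of them. Since $H_{n+1}(X)$ is finite, we may assume that $\omega$ factors through $K(\Ub_m,n+1)$ for a finite subgroup $\Ub_m \subset \Ub$. The homotopy fiber $W$ of $X \to K(\Ub_m,n+1)$ is $\pi$-finite. The map $\phi$ lifts to $W$ because $H^{n+1}(T^n;\Ub_m) = 0$.

By Lemma \ref{lem_factor}, this lift factors through a map $B_N \to W$. Such a map gives a boundary condition $(B_N,f,\psi)$ with $f q_N \simeq \phi$. Therefore $[\phi,\beta] = z \Ind_{f,\psi}[q_N]$ for some $z \in \Ub$, and
\[
\Av[\phi,\beta] = z \Ind_{f,\psi} \bigl( \Av[q_N] \bigr) .
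\]
Proposition \ref{prop_abelian} and Lemma \ref{lem_induction} write the right hand side as a combination of boundary states of subgroups of $(\Zb/N)^n$.
\end{proof}

\section{The spanning problem for finite groups} \label{sec_groups}

For $X = \B G$, the homomorphisms $A \to G$ in Theorem \ref{thm_general} need not be injective. We now determine when subgroups are enough.

\subsection{Torus bundles and the homology of abelian groups}

Let $\phi \colon \Zb^n \to A$ be a surjection onto a finite abelian group. If $\gamma \in \SL_n(\Zb)$ satisfies $\phi \gamma = \phi$, then $\phi$ extends to $\Zb^n \rtimes_\gamma \Zb$ by sending the generator of $\Zb$ to zero. We denote the corresponding map by $F_\gamma \colon M_\gamma \to \B A$.

\begin{prop} \label{prop_torus_bundles}
If $n \leq 3$, the classes $(F_\gamma)_*[M_\gamma]$ generate $H_{n+1}(A)$.
\end{prop}

\begin{proof}
First we describe $H_{n+1}(A)$. Let $\Lambda \coloneqq \ker \phi$ and $T' \coloneqq \Rb^n/\Lambda$. The exact sequence $0 \to A \to T' \to T^n \to 0$ makes $\B A \to \B T'$ a principal $T^n$-bundle, whose fiber inclusion is $\phi$. The space $\B T'$ is $K(\Lambda,2)$, so its homology is torsion-free and concentrated in even degrees. Consider the Serre spectral sequence
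\[
E^2_{p,q} = H_p(\B T') \otimes H_q(T^n) \Longrightarrow H_{p+q}(A) .
\]
In total degree $n+1$, the only terms are $E^2_{2,n-1}$ and, when $n = 3$, also $E^2_{4,0}$. The group $E^\infty_{4,0}$ is both a subgroup of a torsion-free group and a quotient of the finite group $H_4(A)$. So it vanishes. Thus $H_{n+1}(A) = E^\infty_{2,n-1}$ is a quotient of the kernel of
\[
d^2 \colon \Lambda \otimes \textstyle\bigwedge^{n-1} \Zb^n \to \bigwedge^n \Zb^n , \quad \lambda \otimes w \mapsto \pm \lambda \wedge w .
\]
Identify $\bigwedge^{n-1} \Zb^n$ with $\Hom(\Zb^n,\Zb)$. Up to sign, $d^2$ becomes the evaluation map $\lambda \otimes \xi \mapsto \xi(\lambda)$.

Next we find generators of this kernel. In a basis as in \eqref{eq_Smith}, it is generated by
\[
m_i e_i \otimes e_j^* \quad (i \neq j) , \qquad m_j e_j \otimes e_j^* - m_j e_1 \otimes e_1^* \quad (j > 1) .
\]
Modulo generators of the first kind, a generator of the second kind equals $m_j(e_1 + e_j) \otimes (e_j^* - e_1^*)$. So the kernel is generated by tensors $\lambda \otimes \xi$ with $\lambda \in \Lambda$, $\xi$ surjective and $\xi(\lambda) = 0$.

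Fix such a tensor, and let $T_\xi \subset T^n$ be the subtorus with fundamental group $\ker \xi$. The pullback of $\B A \to \B T'$ along $\lambda \in \pi_2(\B T')$ is the principal $T^n$-bundle over $S^2$ with Chern class $\lambda$. Since $\lambda \in \ker \xi$, it contains a principal $T_\xi$-subbundle $P$. By the naturality of the spectral sequence, the map $P \to \B A$ sends $[P]$ to the class represented by $\pm \lambda \otimes \xi$.

It remains to replace $P$ by a mapping torus. Let $Q$ be the pullback of $P$ along the map $T^2 \to S^2$ that collapses the 1-skeleton. The map $Q \to P$ has degree one. Write $F_0 \colon Q \to \B A$ for its composite with $P \to \B A$. The bundle $Q$ is trivialized over the 1-skeleton, so the two generators of $\pi_1(T^2)$ lift to elements $v,t \in \pi_1(Q)$ killed by $F_0$. The group $\pi_1(Q)$ is the central extension of $\Zb^2$ by $\ker \xi$ with commutator $[t,v] = \pm \lambda$.

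Choose $v_0 \in \Zb^n$ with $\xi(v_0) = 1$, and identify the subgroup generated by $\ker \xi$ and $v$ with $\Zb^n$ by $v \mapsto v_0$. Since $Q$ is aspherical, we obtain
\[
Q \simeq M_\gamma , \quad \gamma(u) \coloneqq u \pm \xi(u) \lambda .
\]
Here $\gamma \in \SL_n(\Zb)$ because $\xi(\lambda) = 0$, and $\phi \gamma = \phi$ because $\lambda \in \Lambda$.

The maps $F_\gamma$ and $F_0$ agree on $\ker \xi$ and on $t$, and they send $v$ to $\phi(v_0)$ and $0$, respectively. Let $p \colon Q \to T^2 \to S^1$ be the coordinate dual to $v$. Then $F_\gamma$ is homotopic to the composite
\[
Q \xrightarrow{(1,p)} Q \times S^1 \xrightarrow{F_0 \times \phi(v_0)} \B A \times \B A \xrightarrow{+} \B A .
\]
The first map sends $[Q]$ to $[Q] \times 1 \pm [Q_0] \times [S^1]$, where $Q_0 = T_\xi \times S^1$ is a fiber of $p$. The circle factor of $Q_0$ represents $t$. So $F_0 \vert_{Q_0}$ factors through the $(n-1)$-dimensional torus $T_\xi$, and $(F_0)_*[Q_0] = 0$. Hence $(F_\gamma)_*[Q] = (F_0)_*[Q]$, which is represented by $\pm \lambda \otimes \xi$.
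\end{proof}

\begin{rem}
A closely related statement is the result of Wang and Levin \cite{WL15} that particle and loop braiding invariants distinguish abelian Dijkgraaf--Witten models. What we need in addition is that the gauge field on the fiber can be prescribed to be any given surjection $\phi$.
\end{rem}

\subsection{Subgroup states}

\begin{thm} \label{thm_subgroups}
\leavevmode
\begin{enumerate}[(1)]
\item Let $n \leq 3$. For every finite group $G$ and $\omega \in H^{n+1}(G;\Ub)$, the space $Z_{\B G,\omega}(T^n)^{\SL_n(\Zb)}$ is spanned by the subgroup states $b(A,\psi)$, where $A \subseteq G$ is abelian with at most $n$ generators and $\psi$ trivializes $\omega \vert_A$.
\item For every $n \geq 4$, there are an abelian group $G$ and a twist $\omega$ for which the subgroup states do not span the invariants.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\phi \colon \Zb^n \to G$ have image $A$, and suppose that $\Av[\phi,\beta] \neq 0$. By Lemma \ref{lem_average}, $\omega \vert_A$ is trivial on all classes $(F_\gamma)_*[M_\gamma]$. By Proposition \ref{prop_torus_bundles}, it is the trivial cohomology class. Choose a trivialization $\psi$, and let $f \colon A \to G$ be the inclusion. Then $[\phi,\beta]$ is a multiple of $\Ind_{f,\psi}[\alpha]$, where $\alpha \colon \Zb^n \to A$ is the surjection defined by $\phi$. The claim follows from Proposition \ref{prop_abelian} and Lemma \ref{lem_induction}.

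(2) Let $p$ be an odd prime and $G = (\Zb/p)^{n-3}$. Let $x_1,\ldots,x_{n-3}$ be a basis of $H^1(G;\Zb/p)$ and $y \in H^2(G;\Zb/p)$ the Bockstein of $x_1$. Define $\omega$ to be the image of
\[
y^2 x_1 x_2 \cdots x_{n-3} \in H^{n+1}(G;\Zb/p)
\]
under an embedding $\Zb/p \subset \Ub$. It is nontrivial, as one sees by evaluating it on the product of a 5-dimensional lens space and $T^{n-4}$.

Let $F \colon M_\gamma \to \B G$ be any map. The class $F^* y$ vanishes on the fiber, since $T^n$ has torsion-free integral cohomology. The manifold $M_\gamma$ is the union of two open sets, each of which deformation retracts to a fiber. Hence $F^* y^2 = 0$, and $F^* \omega$ is trivial. By Lemma \ref{lem_average}, $\Av[\phi,\beta] \neq 0$ for a surjection $\phi \colon \Zb^n \to G$. This vector is supported on surjections. On the other hand, every subgroup on which $\omega$ is trivial is proper. So every subgroup state is supported on maps that are not surjective.
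\end{proof}

\subsection{Lagrangian algebras span the modular invariants}

\begin{thm} \label{thm_Lagrangian_span}
Let $G$ be a finite group and $\omega \in H^3(G;\Cb^\times)$. The $\SL_2(\Zb)$-invariant subspace of $\Gr(\FZ_1(\vect_G^\omega))_\Cb$ is spanned by the classes of the Lagrangian algebras $L(A,\psi)$, where $A \subseteq G$ is abelian with at most two generators. Every invariant vector with rational coordinates is a rational combination of these classes.
\end{thm}

\begin{proof}
Since $H^3(G;\Cb^\times) = H^3(G;\Ub)$, the first statement follows from Theorem \ref{thm_subgroups} with $n = 2$ and Theorem \ref{thm_dictionary}. The classes of objects have integer coordinates in the basis of simple objects. A rational linear system with a complex solution has a rational one, which gives the second statement.
\end{proof}

Recall that a fusion category is \emph{group-theoretical} if it is Morita equivalent to some $\vect_G^\omega$.

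\begin{cor} \label{cor_commutant}
The commutant of a group-theoretical modular category $\CC$ is spanned by its physical modular invariants. In particular, every modular invariant of $\CC$ is a rational combination of physical ones.
\end{cor}

\begin{proof}
There are braided equivalences $\CC \boxtimes \CC^\rev \simeq \FZ_1(\CC) \simeq \FZ_1(\vect_G^\omega)$. They preserve the positive spherical structures, hence the modular data, and they preserve Lagrangian algebras. Now apply Theorem \ref{thm_Lagrangian_span}.
\end{proof}

\begin{rem}
A pointed modular category with a Lagrangian subgroup is the center of a pointed fusion category, and its Lagrangian algebras correspond to its Lagrangian subgroups. So Theorem \ref{thm_Lagrangian_span} contains the theorem on Weil representations in \cite{NRS06,Sko08}, which was not used in the proof.
\end{rem}

Ganter and Kapranov \cite{GK08} attach to a 2-representation of $G$ a conjugation-invariant function on commuting pairs, called its 2-character. The 2-characters of actions of $G$ on finite semisimple categories are exactly the sums of the functions \eqref{eq_character} \cite{GK08,Oso10}. The untwisted case of Theorem \ref{thm_Lagrangian_span} therefore determines their span.

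\begin{cor}
A conjugation-invariant function on the commuting pairs of $G$ is a linear combination of 2-characters of finite semisimple 2-representations if and only if it is $\SL_2(\Zb)$-invariant.
\end{cor}

\subsection{Examples}

In both examples $\omega$ is trivial.

\begin{expl}
The dimension of the invariant subspace is the number of orbits of $G \times \SL_2(\Zb)$ on commuting pairs. By Lemma \ref{lem_orbits}, this is the number of conjugacy classes of pairs $(A,c)$, where $A$ is an abelian subgroup with at most two generators and $c$ generates the cyclic group $H_2(A) = \bigwedge^2 A$.

For $G = S_3$ this number is $3$. So the classes of the four Lagrangian algebras in $\FZ_1(\vect_{S_3})$ satisfy exactly one linear relation. The group $S_3 \times S_3$ has nine classes of cyclic subgroups, and each of $(\Zb/2)^2$ and $(\Zb/3)^2$ contributes one further class. So the commutant of $\FZ_1(\vect_{S_3})$ has dimension $11$, and the physical invariants span it.
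\end{expl}

\begin{expl} \label{expl_vacuum}
Let $E$ be the average of the class of the tensor unit. This is the normalized sum over solid tori. As a function, $E(x,y)$ is the proportion of pairs with trivial first entry in the $\SL_2(\Zb)$-orbit of $(x,y)$. It vanishes unless $\langle x,y \rangle$ is cyclic. By Lemma \ref{lem_orbits}, the generating pairs of a cyclic group of order $m$ form a single orbit. On this orbit we get
\[
E(x,y) = \frac{1}{\kappa(m)} , \quad \kappa(m) \coloneqq m \prod_{p \mid m} \Bigl( 1 + \frac{1}{p} \Bigr) .
\]
M\"obius inversion and \eqref{eq_character} give an explicit formula of Siegel--Weil type:
\[
E = \sum_{\substack{D \subseteq C \subseteq G \\ C \text{ cyclic}}} \frac{\mu(D,C)}{\kappa(\lvert C \rvert) \, [G:D]} \, \chi_{D,1} .
\]
\end{expl}

\section{Positivity and higher genus} \label{sec_limits}

\subsection{Negative weights}

The classes of Lagrangian algebras are usually linearly dependent. One might hope to use this freedom to remove the signs in Example \ref{expl_vacuum}. This is not always possible.

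\begin{prop} \label{prop_negative}
For $G = \Zb/4 \times \Zb/2 \times \Zb/2$, the vector $E$ is not a nonnegative combination of classes of Lagrangian algebras in $\FZ_1(\vect_G)$.
\end{prop}

\begin{proof}
We write $G$ additively. Let $z$ be the nonzero element of $2G$. For a function $\chi$ on $G \times G$, define
\[
\ell(\chi) \coloneqq \sum_{2h = 0} \chi(z,h) - \sum_{2u = z} \chi(u,0) .
\]
By Example \ref{expl_vacuum}, $\ell(E) = \frac{2}{3} - \frac{8}{6} < 0$. It suffices to show that $\ell(\chi_{H,\psi}) \geq 0$ for all $(H,\psi)$.

By \eqref{eq_character}, $\chi_{H,\psi}$ is supported on $H \times H$, where it equals $[G:H]$ times an alternating bicharacter $\epsilon$. Let $H[2]$ be the 2-torsion subgroup of $H$.

Suppose that $H$ contains some $u$ with $2u = z$. Then it contains exactly $\lvert H[2] \rvert$ such elements, and $\epsilon(z,h) = \epsilon(u,2h) = 1$ for $h \in H[2]$. So the two sums are equal and $\ell(\chi_{H,\psi}) = 0$.

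Otherwise the second sum vanishes. The first sum is zero if $z \notin H$. If $z \in H$, it is $[G:H]$ times the sum of the character $\epsilon(z,-)$ over $H[2]$, which is nonnegative.
\end{proof}

\subsection{Surfaces of genus at least two}

On the closed oriented surface $\Sigma_g$, the Lagrangian algebra $L(H,\psi)$ gives the invariant state $b(H,\psi)$ of \eqref{eq_boundary_group}. For a fixed group and trivial twist, these states span the invariants when $g$ is large. This follows from the theorem of Dunfield and Thurston \cite{DT06} that the orbits of surjections are stably classified by $H_2$, by the argument of Proposition \ref{prop_abelian}. However, no genus $g \geq 2$ works for all groups. The obstruction below is the determinant of a Prym representation in the sense of Looijenga \cite{Loo97}.

\begin{thm} \label{thm_higher_genus}
Let $g \geq 2$ and $G = V \rtimes \Zb/3$, where $V = \Fb_{13}^{2g-2}$ and the generator of $\Zb/3$ acts by the scalar $3$. Then the subgroup states do not span the mapping class group invariants of $Z_{\B G}(\Sigma_g)$.
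\end{thm}

\begin{proof}
Let $\pi \coloneqq \pi_1(\Sigma_g)$. The state space has a basis indexed by the conjugacy classes of homomorphisms $\pi \to G$. The group $H_2(G)$ is the space of $\Zb/3$-coinvariants of $\bigwedge^2 V$. It vanishes because the generator acts by $9 \neq 1$. By \eqref{eq_boundary_group}, every subgroup state therefore has the same coefficient on all classes of surjections. The sum over any mapping class group orbit is invariant. So it suffices to find two classes of surjections in different orbits.

Fix a surjection $\rho \colon \pi \to \Zb/3$. Let $R \coloneqq \Zb[\zeta]$, where $\zeta$ is a primitive cube root of unity, and let $\pi$ act on $R$ through $\rho$ by powers of $\zeta$. Let $\mathfrak p$ be the kernel of the homomorphism $R \to \Fb_{13}$ with $\zeta \mapsto 3$, and give $\Fb_{13}$ the quotient action.

We have $H^0(\pi;R) = H^0(\pi;\Fb_{13}) = 0$, and $H^2(\pi;R) \simeq R/(1-\zeta)$ by Poincar\'e duality. Thus $H^1(\pi;R)$ and $H^2(\pi;R)$ have no $\mathfrak p$-torsion. Let $M$ be the quotient of $H^1(\pi;R)$ by its torsion submodule. It is free over the principal ideal domain $R$, its rank is $2g-2$ by the Euler characteristic, and
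\[
H^1(\pi;\Fb_{13}) = M/\mathfrak p M .
\]

A lift $\phi \colon \pi \to G$ of $\rho$ is a tuple of $2g-2$ cocycles with values in $\Fb_{13}$. Suppose that their classes form a basis of $M/\mathfrak p M$. Then $\phi$ is surjective. Indeed, otherwise $\phi(\pi) \cap V$ lies in a hyperplane $V'$. The image of $\pi$ in $G/V' = \Fb_{13} \rtimes \Zb/3$ is then a subgroup of order $3$, hence conjugate to the standard one. So a nontrivial combination of the cocycles is a coboundary, which is a contradiction.

For such a lift, let $\Delta(\phi) \in \Fb_{13}^\times$ be the determinant of these classes with respect to a fixed $R$-basis of $M$. Every value in $\Fb_{13}^\times$ occurs. Suppose that two such lifts satisfy $\phi' = u (\phi \gamma) u^{-1}$ for some $u \in G$ and some automorphism $\gamma$ of $\pi$. Then $\rho \gamma = \rho$. So $\gamma$ acts $R$-linearly on $M$, with determinant in the group $R^\times$ of sixth roots of unity. Conjugation by $u$ multiplies all the classes by a power of $3$. Hence $\Delta(\phi')^6 = \Delta(\phi)^6$.

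Since $2^6 = -1$ in $\Fb_{13}$, two lifts with $\Delta = 1$ and $\Delta = 2$ lie in different orbits.
\end{proof}

Theorems \ref{thm_Lagrangian_span} and \ref{thm_higher_genus} together give the following statement.

\begin{cor}
Let $g \geq 1$. The Lagrangian algebras in $\FZ_1(\vect_G^\omega)$ span the mapping class group invariants on $\Sigma_g$ for all $G$ and $\omega$ if and only if $g = 1$.
\end{cor}

\end{document}
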